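\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\KK}{\mathcal K}
\newcommand{\KSp}{K_1\mathrm{Sp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notational convention}
\newtheorem{definition}[equation]{Definition}
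\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The Frost--Storey problem and algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=K[x,y]$, with $K$ a field. A matrix over $R$ which is equivalent to
its Smith form has principal determinantal ideals. Frost and Storey asserted
the converse in 1978, and refuted it in 1981. We find the missing conditions.
A matrix with principal determinantal ideals is equivalent to its Smith form
if and only if certain line bundles on plane curves are trivial and one
further class vanishes. This class lies in $\KSp$ of a plane curve for
matrices of rank two, and in $SK_1$ for higher rank. We then settle the
problem of deciding for which determinants $d$ the assertion of Frost and
Storey is true: it is true exactly when $\Pic(R/d)$ and $\KSp(R/d)$ are
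zero. For $K$ algebraically closed, we show this means that the curve $d=0$
is a forest of smooth rational curves with normal crossings. Over the reals,
one must in addition exclude ovals. The proofs rest on stability theorems for
linear and symplectic groups over rings of small dimension.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a field and $R=K[x,y]$. Matrices $F,F'$ over $R$ of the same size
are \emph{equivalent} if $F'=UFV$ with $U$ and $V$ invertible over $R$.
Suppose $F$, which need not be square, has rank $r\ge1$. For $1\le k\le r$,
let $I_k(F)$ be the ideal generated by the $k\times k$ minors of $F$, and let
$d_k=d_k(F)$ be their greatest common divisor. Put $d_0=1$ and
$s_k=d_k/d_{k-1}$. The \emph{Smith form} of $F$ is the matrix
\[
S=\diag(s_1,\dots,s_r)\oplus 0
\]
of the same size as $F$. If $F$ is equivalent to $S$, then
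\begin{equation}\label{FS}
I_k(F)=(d_k)\qquad\text{for } 1\le k\le r .
\end{equation}
(In the language of systems theory, the reduced minors of each order generate
the unit ideal.) We call a matrix satisfying \eqref{FS} an \emph{FS matrix}.

When is an FS matrix equivalent to its Smith form? Frost and Storey asserted
that over $\RR[x,y]$ it always is (1978, \cite{FS78}), and then gave a
counterexample (1981, \cite{FS81}). Later work has looked for hypotheses on
$d_r(F)$ which restore the assertion. Let us say a nonconstant $d$ in $R$ is
a \emph{Frost--Storey polynomial} if every FS matrix $F$, of any size and any
rank $r$, with $d_r(F)=d$ is equivalent to its Smith form. Positive results
for particular families of determinants are due to Lin, Boudellioua and Xu
\cite{LBX} and to Lu, Wang, Xiao and Zheng \cite{ZLWX,LWXZ}, among others.
Lu and Tan treated $d=f(x)(p(x)y-q(x))^N$ with $p,q$ coprime (see the account
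in \cite{FP}). The most general sufficient condition we know is that of the
recent preprint \cite{FP}, which asks for a suitable ordering of the
irreducible factors of $d$. That paper records the exact determination of the
Frost--Storey polynomials as an open problem. We will answer both questions,
the one about $F$ and the one about $d$.

For an FS matrix, $s_i$ divides $s_{i+1}$. Let $M$ be the torsion submodule
of $\coker F$, and for $1\le i<r$ define
\begin{equation}\label{defL}
g_i=s_{i+1}/s_i,\qquad
L_i(F)=\det\big(s_iM/s_{i+1}M\big)\in\Pic(R/g_i) .
\end{equation}
Here $s_iM/s_{i+1}M$ is a projective $R/g_i$-module of rank $r-i$, and $\det$
is the top exterior power. With $g=\gcd(g_1,\dots,g_{r-1})$, put
\begin{equation}\label{defK}
\KK(S)=
\begin{cases}
0 & \text{if } r=1,\\
\KSp(R/g) & \text{if } r=2,\\
SK_1(R/g) & \text{if } r\ge3 .
\end{cases}
\end{equation}
(Definitions are recalled in Section \ref{sec:background}.) We will show that
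\begin{equation}\label{first}
\coker F\cong\coker S\iff \text{every } L_i(F) \text{ is trivial},
\end{equation}
and that there is a bijection
\begin{equation}\label{second}
\kappa\colon
\left\{\begin{array}{c}
\text{equivalence classes of matrices } F\\
\text{of the size of } S \text{ with } \coker F\cong\coker S
\end{array}\right\}
\longrightarrow \KK(S)/K^\times
\end{equation}
with $\kappa(S)=0$ (Theorem \ref{classification}). The group $K^\times$ acts
on $\KK(S)$ by automorphisms, and acts trivially unless $r=2$. Thus an FS
matrix is equivalent to its Smith form if and only if the $L_i(F)$ are
trivial and $\kappa(F)=0$.

From \eqref{first} and \eqref{second} we deduce, for every field $K$, that
\begin{equation}\label{third}
d \text{ is Frost--Storey}
\iff \Pic(R/d)=0 \text{ and } \KSp(R/d)=0
\end{equation}
(Theorem \ref{criterion}). In particular the property depends only on the
curve $d=0$, and it can be tested on $2\times2$ matrices. The second
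condition in \eqref{third} cannot be dropped: over $\Q$ it can fail when
$R/d$ is a principal ideal domain (Example \ref{circle}).

Over the fields of most interest, \eqref{third} can be read from the curve.
Call $d=0$ a \emph{rational forest} if, over the algebraic closure of $K$,
the components of the reduced curve are smooth and rational, its only
singularities are ordinary nodes, and the components form no cycle. We show
(Theorem \ref{forest}) that
\begin{itemize}
\item for $K$ algebraically closed, $d$ is Frost--Storey if and only if
$d=0$ is a rational forest;
\item for $K=\RR$, $d$ is Frost--Storey if and only if $d=0$ is a rational
forest and no component has a circle as its set of real points.
\end{itemize}
For $K$ finite, $\KK(S)$ always vanishes, and only the Picard groups remain
(Corollary \ref{finite}).

The key to \eqref{second} is that the matrices in question arise from a
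single orbit of $\SL_r(R/s_r)$, a group over a ring of dimension one
(Section \ref{sec:cokernel}). The equivalence classes are then double cosets,
which we count by computing the image in $K_1$ of the stabilizer of $S$
(Section \ref{sec:stabilizer}). In Section \ref{sec:more} we give an exact
criterion in any number of variables, for determinants which are powers of an
irreducible polynomial. We leave open the case of several irreducible factors
in three or more variables.

\section{Background and applications}\label{sec:background}

We collect here the results from K-theory which we use, restate the problem
in terms of lattices, and comment on earlier work.

\begin{notation}
Rings are commutative with unit, and matrices act on column vectors. We write
$R/d$ for $R/(d)$, and $V(d)$ for its spectrum. The zero ring is allowed, and
all groups attached to it are trivial. Greatest common divisors, and hence
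the $d_k$ and $s_k$, are fixed only up to nonzero constants. For an ideal $J$
of a ring $B$, $\SL_n(B,J)$ is the kernel of $\SL_n(B)\to\SL_n(B/J)$.
\end{notation}

{\bf Linear and symplectic $K_1$.}
Let $\El_n(B)$ be the group generated by the $n\times n$ elementary matrices,
and let $\Ep_{2n}(B)$ be the elementary subgroup of the symplectic group
$\Sp_{2n}(B)$. Note $\Sp_2=\SL_2$ and $\Ep_2=\El_2$. Passing to direct limits
gives abelian groups
\[
SK_1(B)=\SL(B)/\El(B),\qquad \KSp(B)=\Sp(B)/\Ep(B).
\]
Products of elementary matrices, linear or symplectic, lift along surjections
of rings. By Gaussian elimination and Whitehead's lemma, a matrix of
determinant one lies in $\El_n(B)$ if it is triangular, or if it is congruent
to $I$ modulo a nilpotent ideal.

A ring has \emph{stable rank at most two} if for each unimodular row
$(a,b,c)$ there are $u,v$ with $(a+uc,b+vc)$ unimodular. A \emph{hyperbolic
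pair} in $B^{2n}$ is a pair of vectors with symplectic product $1$. We use
the following known results.

\begin{enumerate}
\item[(K1)] Finitely generated projective modules over $K[x_1,\dots,x_n]$
are free (Seshadri for $n=2$, Quillen and Suslin in general; see
\cite{Lam}).
\item[(K2)] $\SL_n(R)=\El_n(R)$ for $n\ge3$ \cite{Suslin}, and $\KSp(R)=0$
\cite{Kopeiko}.
\item[(K3)] Let $B$ be Noetherian of dimension at most one. Then $B$ has
stable rank at most two, and every invertible $B$-module has two generators.
For $n\ge3$, the group $\El_n(B)$ is transitive on unimodular columns, and
$\SL_n(B)\to SK_1(B)$ is onto with kernel $\El_n(B)$. For $n\ge 2$ and every
ideal $J$, including $J=B$, we have
$\SL_n(B,J)\subset\El_n(B)\,\SL_2(B,J)$. See \cite[Chs.~IV--V]{Bass} and
\cite{BMS}.
\item[(K4)] If $B$ is Noetherian of dimension at most two and $n\ge2$, then
$\Ep_{2n}(B)$ is transitive on hyperbolic pairs in $B^{2n}$. (By Bass,
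$\El_{2n}(B)$ is transitive on unimodular columns. By Vaserstein's lemma
\cite[\S5]{SV}, so is $\Ep_{2n}(B)$. The elementary symplectic matrices
fixing the first basis vector are transitive on its hyperbolic partners.)
\item[(K5)] If $K$ is algebraic over a finite field, then $R$ has stable
rank at most two \cite[\S17]{SV}.
\item[(K6)] Let $B$ be a Dedekind domain. For a unimodular row $(a,b)$, let
$[a,b]\in SK_1(B)$ and $\{a,b\}\in\KSp(B)$ be the classes of a matrix in
$\SL_2(B)$ with that first row. For fixed $a$, these depend only on $b$
modulo $a$, and $[a,bc]=[a,b]+[a,c]$. There is a homomorphism
$SK_1(B)\to\KSp(B)$ sending $[a,b]$ to $\{a,b^2\}$. (The latter is a Mennicke
symbol, and the former is the universal one; see
\cite[\S4 and \S\S12--13]{BMS}.)
\item[(K7)] If $B=B_1\times_{B_0}B_2$, with $B_1\to B_0$ surjective and $B_0$
Artinian, then there is an exact sequence \cite[Ch.~IX]{Bass}
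\[
B_1^\times\times B_2^\times\to B_0^\times\to\Pic B\to
\Pic B_1\times\Pic B_2\to0 .
\]
\end{enumerate}

{\bf FS matrices and lattices.}
Condition \eqref{FS} says that the Smith form is reached locally.

\begin{lemma}\label{local}
An FS matrix is equivalent to its Smith form over $R_\fm$, for every maximal
ideal $\fm$ of $R$. Also, $s_i$ divides $s_{i+1}$.
\end{lemma}

\begin{proof}
Over $R_\fm$, the principal ideal $I_1(F)$ is generated by one entry of $F$.
Clearing its row and column, we find that $F$ is equivalent to
$(s_1)\oplus F'$, with $s_1$ dividing every entry of $F'$. Then
$I_{k+1}(F)=s_1I_k(F')$. So the ideals $I_k(F')$ are principal, and we may
continue with $F'$. Divisibility can be checked locally.
\end{proof}

Thus $M$ is locally isomorphic to $\bigoplus_jR/s_j$, and $s_iM/s_{i+1}M$ is
locally isomorphic to $(R/g_i)^{r-i}$. This justifies \eqref{defL}.

Suppose $F\colon R^m\to R^l$ is an FS matrix of rank $r$, and let
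$T\subset R^l$ be the preimage of $M$. By Lemma \ref{local}, the modules
$R^m/\ker F$ and $R^l/T$ are projective. By (K1), they and $\ker F$ and $T$
are free. So $F$ is equivalent to $F_0\oplus0$, where $F_0$ is an $r\times r$
matrix for the map $R^m/\ker F\to T$. The equivalence classes of $F$ and
$F_0$ determine each other, and $\coker F\cong\coker F_0\oplus R^{l-r}$.
Hence \emph{in all proofs we may assume $F$ and $S$ are square, with nonzero
determinant.}

\begin{definition}
A \emph{lattice of type} $S=\diag(s_1,\dots,s_r)$ is a submodule $N=FR^r$ of
$R^r$, where $F$ is an FS matrix with Smith form $S$. We put $N_S=SR^r$.
\end{definition}

Two such matrices are equivalent exactly when their lattices lie in one orbit
of $\GL_r(R)$. We will often use the following observation.

\begin{remark}\label{recognize}
Let $N$ be any submodule of $R^r$ such that $R^r/N$ is locally isomorphic to
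$\coker S$. Then $N$ is a lattice of type $S$. Indeed $R^r/N$ is a torsion
module of projective dimension at most one, so $N$ is free of rank $r$ by
(K1). The determinantal ideals of a matrix whose columns are a basis of $N$
are the Fitting ideals of $R^r/N$.
\end{remark}

A lattice $N$ of type $S$ contains $s_rR^r$. For $\alpha$ in $\SL_r(R/s_r)$,
let $\alpha N$ be the preimage in $R^r$ of $\alpha(N/s_rR^r)$. Then
$R^r/\alpha N\cong R^r/N$. So $\SL_r(R/s_r)$ acts on the lattices of type
$S$.

\medskip
{\bf Antecedents.}
By Fitting's theorem \cite{Fitting}, matrices with isomorphic cokernels
become equivalent when suitably enlarged. Guralnick and Levy \cite{GL} used
$K_1$ to study presentations of a module which are inequivalent without
enlargement. The device of counting classes by a $K_1$ group modulo the image
of a stabilizer also appears in work of Boyle and Schmieding \cite{BoSc} on
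elementary equivalence. The problem of lifting matrices from $\SL_2$ of a
plane curve to $\SL_2(R)$ goes back to Abhyankar, and Krusemeyer \cite{Kru}
attacked it with K-theory. Picard groups of singular curves are computed from
conductor squares in \cite{BM}, and we follow that method in
Section \ref{sec:forest}.

\medskip
{\bf Motivation and applications.}
Matrices over $K[x,y]$ describe linear systems in two independent variables,
such as differential equations with a delay. Equivalence to the Smith form
means that the system can be decoupled into scalar equations by polynomial
changes of the unknowns and of the equations, with polynomial inverses. This
was the concern of \cite{FS78,LBX}. By \eqref{second}, the module of the
system does not decide whether this is possible, and the group $\KK(S)$
measures what the module forgets.

\section{The cokernel of $\SL_2(R)\to\SL_2(R/\fa)$}\label{sec:lifting}

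The next theorem explains the appearance of the symplectic group in
\eqref{defK}. It is a consequence of classical stability theory (compare
\cite{Kru} and \cite[Ch.~VI]{Lam}), and we claim no novelty for it. We give a
proof, since we need it for every field and every curve.

\begin{theorem}\label{lifting}
For every nonzero ideal $\fa$ of $R$, the sequence
\[
\SL_2(R)\to\SL_2(R/\fa)\to\KSp(R/\fa)\to0
\]
is exact.
\end{theorem}

\begin{proof}
Let $B=R/\fa$, and let $(e,e')$ denote the last two standard basis vectors in
rank $2n$. A symplectic matrix which fixes $e$ and $e'$ has the form
$\gamma\oplus I_2$, with $\gamma$ symplectic. By (K4), for $n\ge2$ any matrix
in $\Sp_{2n}(B)$ can be brought to this form by an element of $\Ep_{2n}(B)$.
Therefore $\SL_2(B)\to\KSp(B)$ is onto. The composite of the two maps is
trivial by (K2).

Suppose $\alpha\in\SL_2(B)$ has trivial class. Then for some $n$, the matrix
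$\alpha\oplus I_{2n-2}$ lies in $\Ep_{2n}(B)$, and so lifts to a matrix
$\beta$ in $\Sp_{2n}(R)$. It suffices to show that if $n\ge2$, then
$\alpha\oplus I_{2n-4}$ lifts to $\Sp_{2n-2}(R)$.

Let $D=\{(a,b)\in R\times R: a\equiv b \bmod\fa\}$. This ring is a finite
$R$-module, so it is Noetherian of dimension two. Because $\beta$ fixes $e$
and $e'$ modulo $\fa$, the vectors $(e,\beta e)$ and $(e',\beta e')$ lie in
$D^{2n}$, where they form a hyperbolic pair. By (K4), an element
$(\varepsilon_1,\varepsilon_2)$ of $\Sp_{2n}(D)$ carries the standard pair to
this one. That is, $\varepsilon_1$ and $\varepsilon_2$ lie in $\Sp_{2n}(R)$,
they are congruent modulo $\fa$, and
\[
\varepsilon_1e=e,\quad \varepsilon_1e'=e',\quad
\varepsilon_2e=\beta e,\quad \varepsilon_2e'=\beta e' .
\]
Now $\varepsilon_1\varepsilon_2^{-1}\beta$ is congruent to $\beta$ and fixes
$e$ and $e'$. Its upper left block is the required lift.
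\end{proof}

From one curve to a smaller one, there is no obstruction to lifting.

\begin{lemma}\label{onto}
Let $J$ be an ideal of a ring $B$ of stable rank at most two.
\begin{enumerate}
\item $\SL_2(B)\to\SL_2(B/J)$ is onto.
\item For every ideal $J'$, $\SL_2(B,J+J')=\SL_2(B,J)\,\SL_2(B,J')$.
\item If $B$ is Noetherian of dimension at most one, then
$\SL_n(B)\to\SL_n(B/J)$ is onto for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,b\in B$ lift the entries of the first column of
$\alpha\in\SL_2(B/J)$. Then $(a,b,c)$ is unimodular for some $c$ in $J$.
After adding multiples of $c$ to $a$ and $b$, we may assume they form the
first column of a matrix $\gamma$ in $\SL_2(B)$. Over $B/J$, the matrix
$\gamma^{-1}\alpha$ is upper unitriangular, so it lifts.

(2) Let $\alpha\in\SL_2(B,J+J')$. Since $B/(J\cap J')$ is the fiber product
of $B/J$ and $B/J'$ over $B/(J+J')$, some matrix in $\SL_2(B/(J\cap J'))$
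equals $I$ modulo $J$ and $\alpha$ modulo $J'$. By (1) it lifts to $\gamma$
in $\SL_2(B,J)$, and $\gamma^{-1}\alpha\in\SL_2(B,J')$.

(3) By (K3), $\SL_n(B/J)=\El_n(B/J)\,\SL_2(B/J)$ for $n\ge2$. Apply (1).
\end{proof}

\section{The line bundles determine the cokernel}\label{sec:cokernel}

In this section we prove \eqref{first}, in a stronger form which will be
needed for \eqref{second}. Throughout, $S=\diag(s_1,\dots,s_r)$ and
$A=R/s_r$. The classes $L_i$ of a lattice $N$ are defined by \eqref{defL},
with $M=R^r/N$.

\begin{theorem}\label{orbit}
For a lattice $N$ of type $S$, the following are equivalent.
\begin{enumerate}
\item $L_1,\dots,L_{r-1}$ are trivial.
\item $N=\alpha N_S$ for some $\alpha$ in $\SL_r(A)$.
\item $R^r/N\cong\coker S$.
\end{enumerate}
\end{theorem}

The main step is a general position argument, of the kind used in Serre's
splitting theorem. The \emph{value} of a vector of $R^r$ at a closed point
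$\fm$ is its image in $(R/\fm)^r$.

\begin{lemma}\label{vector}
Suppose $r\ge2$, $s_1=1$ and $L_1$ is trivial. Then $N$ contains a vector
whose image in $A^r$ is unimodular.
\end{lemma}

\begin{proof}
Let $X=V(s_r)$ and $Y=V(g_1)\subset X$. We need a vector of $N$ with no zero
on $X$.

The module $M/g_1M$ is projective of rank $r-1$ over $R/g_1$. So the image of
$N$ in $(R/g_1)^r$ is a direct summand of rank one, with class $L_1^{-1}$. By
hypothesis this summand is free. Let $v_0\in N$ map to a generator. Then
$v_0$ has no zero on $Y$. At a closed point outside $Y$, both $s_1$ and $s_2$
are units, so the values of vectors of $N$ form a space of dimension at least
two.

Choose a finite set $W$ of closed points of $X\setminus Y$ which meets every
component of $X$ not contained in $Y$. By the Chinese remainder theorem,
there is $v_1$ in $v_0+g_1N$ with no zero on $W$. The set $Z_0$ of zeros of
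$v_1$ on $X$ is closed and misses $Y\cup W$. It contains no component of the
curve $X$, so it is finite.

In the same way, choose $w$ in $g_1N$ which has no zero on $Z_0$ and is
linearly independent of $v_1$ at each point of $W$. The set $Z$ of points of
$X\setminus Y$ at which $v_1$ and $w$ are dependent is finite, and it
contains $Z_0$. Choose $t\in R$ with value $1$ on $Z_0$ and value $0$ on
$Z\setminus Z_0$, and put $v=v_1+tw$. The value of $v$ is that of $v_0$ on
$Y$, that of $w$ on $Z_0$, and that of $v_1$ on $Z\setminus Z_0$. At the
remaining points of $X$, the vectors $v_1$ and $w$ are independent. So $v$
has no zero on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Clearly (2) implies (3), and (3) implies (1). We show that (1) implies (2) by
induction on $r$. If $r=1$, then $N=N_S$.

Let $r\ge2$. We have $N=s_1N_0$, where $N_0$ has type $S/s_1$ and has the
same classes $L_i$ as $N$. Suppose $N_0=\alpha_0N_{S/s_1}$, with $\alpha_0$
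in $\SL_r(R/(s_r/s_1))$. By Lemma \ref{onto}(3), $\alpha_0$ lifts to $\alpha$
in $\SL_r(A)$, and then $N=\alpha N_S$. So we may assume $s_1=1$.

Take $v$ from Lemma \ref{vector}. Its image in $A^r$ is the first column of
some $\beta$ in $\SL_r(A)$; this is clear for $r=2$, and follows from (K3)
for $r\ge3$. The lattice $\beta^{-1}N$ contains the first basis vector, so
\[
\beta^{-1}N=R\oplus N',\qquad N'\subset R^{r-1},\qquad R^{r-1}/N'\cong M .
\]
By Remark \ref{recognize}, $N'$ is a lattice of type
$S'=\diag(s_2,\dots,s_r)$. Its classes are $L_2,\dots,L_{r-1}$. By induction,
$N'=\alpha'N_{S'}$ with $\alpha'$ in $\SL_{r-1}(A)$. Therefore
$N=\beta(1\oplus\alpha')N_S$.
\end{proof}

\section{The stabilizer of a Smith form}\label{sec:stabilizer}

We now construct the bijection \eqref{second}. Keep the notation of
Section \ref{sec:cokernel}, and assume $r\ge2$. Since $g$ divides $s_r$,
reduction modulo $g$ gives a homomorphism
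\[
\theta\colon\SL_r(A)\to\KK(S).
\]
For $c\in K^\times$, let $D_c=\diag(c,1,\dots,1)$. Conjugation by $D_c$
defines an action of $K^\times$ on $\KK(S)$. For $r=2$ this is well defined
by Theorem \ref{lifting}. For $r\ge3$ it is trivial, because $K_1$ is
abelian. If $\coker F\cong\coker S$, we use Theorem \ref{orbit} to write
$FR^r=\alpha N_S$, and we let $\kappa(F)$ be the $K^\times$-orbit of
$\theta(\alpha)$. For $r=1$, we put $\kappa(F)=0$.

\begin{theorem}\label{classification}
Let $S$ be a Smith form of any size, and of rank $r\ge1$. Then $\kappa$ is a
well defined bijection from the equivalence classes of matrices $F$ of the
size of $S$ with $\coker F\cong\coker S$ to the set $\KK(S)/K^\times$.

Consequently, a nonzero matrix $F$ over $K[x,y]$ is equivalent to its Smith
form if and only if it is an FS matrix, every $L_i(F)$ is trivial, and
$\kappa(F)=0$.
\end{theorem}

Let $H$ be the image of $\SL_r(R)$ in $\SL_r(A)$. It is a normal subgroup: for
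$r=2$ by Theorem \ref{lifting}, and for $r\ge3$ because $H=\El_r(A)$, by (K2)
and (K3). Let $P$ be the stabilizer of $N_S$ in $\SL_r(A)$. The inverse of a
matrix $\alpha$ is a polynomial in $\alpha$, so $\alpha\in P$ as soon as
$\alpha N_S\subset N_S$. Thus
\begin{equation}\label{P}
P=\{\alpha\in\SL_r(A):\ \alpha_{ij}\in(s_i/s_j)A \text{ whenever } i>j\}.
\end{equation}

\begin{proposition}\label{stabilizer}
The homomorphism $\theta$ is onto, and its kernel is $HP$.
\end{proposition}

\begin{proof}
Surjectivity follows from Lemma \ref{onto}(3), together with
Theorem \ref{lifting} or (K3). By (K2), $H\subset\ker\theta$. A matrix in $P$
is triangular modulo $g$, so $P\subset\ker\theta$. Now suppose
$\theta(\alpha)=0$.

If $r=2$, then by Theorem \ref{lifting} there is $U$ in $\SL_2(R)$ with
$U^{-1}\alpha\equiv I$ modulo $g$. As $g=s_2/s_1$, we get $U^{-1}\alpha\in P$.

Suppose $r\ge3$, and let $J=(g_1,\dots,g_{r-1})A$. The polynomials $g_i/g$
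have no common factor, so they have finitely many common zeros. Hence the
spectrum of $A/J$ is the disjoint union of $V(g)$ and a finite set. Modulo
nilpotents, $A/J$ is therefore the product of $R/g$ and finitely many fields.
It follows that $SK_1(A/J)\to SK_1(R/g)$ is an isomorphism. By (K3), the
image of $\alpha$ in $\SL_r(A/J)$ lies in $\El_r(A/J)$, so
$\alpha\in H\,\SL_r(A,J)$. By (K3) and Lemma \ref{onto}(2),
\[
\alpha\in H\,\SL_2(A,J)=H\,\SL_2(A,g_1A)\cdots\SL_2(A,g_{r-1}A),
\]
where $\SL_2$ sits in the upper left corner. Let $\gamma\in\SL_2(A,g_iA)$.
Moving $\gamma$ to rows and columns $i,i+1$ is conjugation by a signed
permutation matrix in $H$, so it does not change $\gamma$ modulo $H$. In its
new position $\gamma$ lies in $P$, by \eqref{P}. Therefore $\alpha\in HP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The case $r=1$ is trivial. A matrix of the size of $S$ with cokernel
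isomorphic to $\coker S$ has the same determinantal ideals as $S$, so it is
an FS matrix with Smith form $S$. We may thus assume the matrices are square.
By Theorem \ref{orbit}, their lattices form one orbit $\SL_r(A)/P$. The
orbits of $\SL_r(R)$ on this set are the double cosets
\[
H\backslash\SL_r(A)/P=\SL_r(A)/HP .
\]
By Proposition \ref{stabilizer}, $\theta$ identifies them with $\KK(S)$.
Finally, $\GL_r(R)$ is generated by its normal subgroup $\SL_r(R)$ and the
matrices $D_c$, and $D_c\alpha N_S=(D_c\alpha D_c^{-1})N_S$. So the orbits of
$\GL_r(R)$ correspond to $\KK(S)/K^\times$. The last statement follows, with
Theorem \ref{orbit}.
\end{proof}

\begin{corollary}\label{finite}
Let $F$ be an FS matrix. Suppose that $s_i=s_{i+1}$ for some $i$, or that $K$
is algebraic over a finite field. Then $F$ is equivalent to its Smith form if
and only if every $L_i(F)$ is trivial.
\end{corollary}

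\begin{proof}
In the first case $g=1$. In the second case, $\SL_2(R)\to\SL_2(R/g)$ is onto
by (K5) and Lemma \ref{onto}(1). Since $\SL_2(R/g)$ maps onto $\KK(S)$, it
follows from (K2) that $\KK(S)=0$.
\end{proof}

\section{The Frost--Storey polynomials}\label{sec:criterion}

\begin{theorem}\label{criterion}
Let $K$ be any field, and let $d$ be a nonconstant polynomial in $R=K[x,y]$.
The following are equivalent.
\begin{enumerate}
\item $d$ is a Frost--Storey polynomial.
\item Every $2\times2$ matrix with determinant $d$, whose entries generate
the unit ideal, is equivalent to $\diag(1,d)$.
\item $\Pic(R/d)=0$ and $\KSp(R/d)=0$.
\item Every FS matrix $F$ such that $d_r(F)$ divides a power of $d$ is
equivalent to its Smith form.
\end{enumerate}
\end{theorem}

We first check that condition (3) is inherited.

\begin{lemma}\label{inherit}
Suppose $e$ divides a power of $d$. If $\Pic(R/d)=0$, then $\Pic(R/e)=0$. If
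$\KSp(R/d)=0$, then $\KSp(R/e)=0$ and $SK_1(R/e)=0$.
\end{lemma}

\begin{proof}
Nilpotents do not affect $\Pic$, so for the first claim we may assume $d$ is
squarefree and $e$ divides $d$. Let $L$ be an invertible $R/e$-module. Choose
an element of $L$ which is nonzero at the finitely many points of
$V(e)\cap V(d/e)$, and at one point of each component of $V(e)$. Its divisor
of zeros is a Cartier divisor on $V(e)$, supported in the open set where
$V(e)$ and $V(d)$ coincide. So it is also a Cartier divisor on $V(d)$, and
$L$ is in the image of $\Pic(R/d)$.

Now suppose $\KSp(R/d)=0$, and $e$ divides $d^k$. By Theorem \ref{lifting},
$\SL_2(R)$ maps onto $\SL_2(R/d)$. The kernel of
$\SL_2(R/d^k)\to\SL_2(R/d)$ lies in $\El_2(R/d^k)$, so $\SL_2(R)$ maps onto
$\SL_2(R/d^k)$. By Lemma \ref{onto} it maps onto $\SL_2(R/e)$, and hence onto
$\KSp(R/e)$ and $SK_1(R/e)$. Both groups vanish, by (K2).
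\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
$(4)\implies(1)\implies(2)$ Clear.

$(2)\implies(3)$ Let $L$ be an invertible $R/d$-module. By (K3) there is a
surjection $R^2\to L$. By Remark \ref{recognize}, its kernel is a lattice of
type $S=\diag(1,d)$. By (2), $L\cong R/d$. Thus $\Pic(R/d)=0$. Also, by (2)
and Theorem \ref{classification}, the group $\KK(S)=\KSp(R/d)$ consists of
the $K^\times$-orbit of $0$. So it is trivial.

$(3)\implies(4)$ The $g_i$ and $g$ divide $d_r(F)$. By Lemma \ref{inherit},
the groups $\Pic(R/g_i)$ and $\KK(S)$ vanish. Apply
Theorem \ref{classification}.
\end{proof}

\begin{example}\label{circle}
Let $K=\Q$ and $d=x^2+y^2-3$. The projective conic has no rational point, so
its Picard group is generated by the point of degree two at infinity. Hence
$\Pic(R/d)=0$. Put
\[
F=\begin{pmatrix}x^2-3&xy\\ xy&y^2-3\end{pmatrix}.
\]
This matrix has determinant $-3d$ and trace $d-3$. So it is an FS matrix with
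Smith form $\diag(1,d)$, and $\coker F\cong R/d$.

Suppose $UFV=\diag(1,d)$, and let $u$ be the second row of $U$. Then $u$ is a
vector field with no zero on $\RR^2$. On the circle $d=0$, the matrix $F$ has
rank one, and $uF=0=(x,y)F$. So on that circle $u$ is a nonvanishing multiple
of $(x,y)$, and has winding number one. This is impossible. Therefore
$\kappa(F)\ne0$, and $d$ is not Frost--Storey. By Corollary \ref{finite},
both $F\oplus(1)$ and $F\oplus(d)$ are equivalent to their Smith forms.
\end{example}

\section{Rational forests}\label{sec:forest}

In this section we translate Theorem \ref{criterion} into geometry. By that
theorem we may assume $d$ is squarefree. We write $A=R/d$, and $C$ for the
curve $d=0$ over the algebraic closure of $K$.

\begin{definition}
The curve $C$ is a \emph{rational forest} if its irreducible components are
smooth and rational, its singular points are ordinary nodes, and the graph
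with a vertex for each component and an edge for each node has no cycle. (Two
edges joining the same vertices count as a cycle.) For $K=\RR$, an
\emph{oval} is a component whose set of real points is homeomorphic to a
circle.
\end{definition}

\begin{theorem}\label{forest}
\
\begin{enumerate}
\item If $K$ is algebraically closed, then $d$ is a Frost--Storey polynomial
if and only if $C$ is a rational forest.
\item If $K=\RR$, then $d$ is a Frost--Storey polynomial if and only if $C$
is a rational forest with no oval.
\end{enumerate}
In both cases, these conditions are equivalent to $\Pic(A)=0$.
\end{theorem}

For example, over an algebraically closed field every polynomial of degree
two is Frost--Storey, and an irreducible polynomial is Frost--Storey exactly
when its affine curve is smooth and rational. The polynomial $x^2+y^2-1$ is
Frost--Storey over $\C$ but not over $\RR$, while $x^2+y^2$ and $x^2+y^2+1$
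are Frost--Storey over both fields.

Theorem \ref{forest} follows from Theorem \ref{criterion} and the two
propositions below. For the rest of the section, $K$ is algebraically closed
or $K=\RR$. In the first case, statements about ovals are to be ignored.

\begin{center}{\bf Necessity}\end{center}

\begin{proposition}
If $\Pic(A)=0$, then $C$ is a rational forest with no oval.
\end{proposition}

\begin{proof}
Let $\tilde A$ be the normalization of $A$. Choose an ideal $\fc$ of
$\tilde A$ of finite codimension, which is contained in $A$ and has a zero on
every component. Then $A=\tilde A\times_{\tilde A/\fc}A/\fc$. By (K7),
$\Pic(\tilde A)=0$, and
\begin{equation}\label{units}
\tilde A^\times\times(A/\fc)^\times\to(\tilde A/\fc)^\times
\quad\text{is onto.}
\end{equation}

Since $\Pic(\tilde A)=0$, the divisor class group of the smooth projective
model of each component of $V(d)$ is generated by the finitely many points at
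infinity. In positive genus, that group has infinite torsion if $K$ is
algebraically closed, and is uncountable if $K=\RR$. So every component of
$C$ is rational.

Let $\tilde k$ be the ring of elements of $\tilde A$ which are algebraic over
$K$. Its dimension $n$ is the number of irreducible components of $C$, and
the dimension $c$ of $\tilde k\cap A$ is the number of connected components
of $C$. By the choice of $\fc$, the ring $\tilde k$ embeds in $\tilde A/\fc$.
The group $\tilde A^\times/\tilde k^\times$ is finitely generated, so by
\eqref{units} the multiplication map
\[
\mu\colon\tilde k^\times\times(A/\fc)^\times\to(\tilde A/\fc)^\times
\]
has finitely generated cokernel. Now $\mu$ is a homomorphism of connected
commutative linear algebraic groups if $K$ is algebraically closed, and of
Lie groups if $K=\RR$. Its kernel is $(\tilde k\cap A)^\times$. So its
cokernel has dimension $\delta-n+c$, where $\delta=\dim_K\tilde A/A$. If this
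dimension were positive, the cokernel would have $K$ or $K^\times$ as a
quotient in the first case, and would be uncountable in the second. It would
not be finitely generated. Therefore $\delta=n-c$.

Let $q$ range over the singular points of $C$. Write $\delta_q$ for the local
contribution to $\delta$, $m_q$ for the multiplicity, and $b_q$ for the
number of branches. For a plane curve,
\begin{equation}\label{delta}
\delta_q\ \ge\ m_q(m_q-1)/2\ \ge\ m_q-1\ \ge\ b_q-1 .
\end{equation}
Form the bipartite graph whose vertices are the components and the singular
points of $C$, with an edge for each branch at a singular point. It has $c$
connected components, so $\sum_q(b_q-1)\ge n-c$, with equality exactly when
it has no cycle. Since $\sum_q\delta_q=n-c$, the graph has no cycle, and
equality holds throughout \eqref{delta}. The latter forces $m_q=b_q=2$ and
$\delta_q=1$, so $q$ is an ordinary node. As there is no cycle, the two
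branches at $q$ lie on different components. Hence $C$ is a rational forest.

An oval would now be a real projective line with only nonreal points removed.
Its Picard group would be $\Z/2$, contrary to Lemma \ref{inherit}.
\end{proof}

\begin{center}{\bf Sufficiency}\end{center}

\begin{proposition}\label{sufficiency}
If $C$ is a rational forest with no oval, then $\Pic(A)=0$ and $\KSp(A)=0$.
\end{proposition}

Call a Noetherian ring of dimension at most one \emph{good} if its groups
$\Pic$ and $\KSp$ vanish. As in the proof of Theorem \ref{lifting}, $\SL_2$
of such a ring maps onto $\KSp$. A finite product of good rings is good. We
build $A$ from the rings of the next two lemmas.

\begin{lemma}\label{leaf}
Let $k$ be a field, $E=k[t,1/h]$ with $h\in k[t]$ and $h(0)\ne0$, and
$\fm=tE$.
\begin{enumerate}
\item $E$ is good.
\item If $B$ is good and $B\to k$ is a surjection, then $B\times_kE$ is good.
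\item If $k=\C$, then the subring $\RR+\fm$ of $E$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $E$ is Euclidean. So $\Pic(E)=0$ and $\SL_2(E)=\El_2(E)$, which
proves (1). The rings in (2) and (3) are fiber products of $E$ with $B$ or
$\RR$ over $k$. Since $E^\times\to k^\times$ is onto, their Picard groups
vanish by (K7).

For a nonzero column $v$ in $k^2$ with entries $v_1,v_2$, and for $z\in\fm$,
define
\[
T_v(z)=I+z\,v\begin{pmatrix}-v_2&v_1\end{pmatrix}
=\gamma\begin{pmatrix}1&z\\0&1\end{pmatrix}\gamma^{-1},
\]
where $\gamma$ is any matrix in $\SL_2(k)$ with first column $v$. We claim
these matrices generate $\SL_2(E,\fm)$. Write an element of that group as a
product of elementary matrices. Using $E=k\oplus\fm$, split each factor into
a constant elementary matrix and one with its off-diagonal entry in $\fm$.
Move the constant factors to the right. What results is a product of matrices
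$T_v(z)$ followed by a constant matrix, and setting $t=0$ shows the constant
is $I$.

For (2), let $B'=B\times_kE$. The projection $B'\to B$ has the section
$\iota(b)=(b,\bar b)$, where $\bar b\in k$ is the image of $b$. So
$\SL_2(B')$ is generated by $\iota(\SL_2(B))$ and the matrices $(I,T_v(z))$.
The former have trivial class in $\KSp(B')$, because $B$ is good. For the
latter, lift $\gamma\in\SL_2(k)=\El_2(k)$ to $\gamma'$ in $\SL_2(B)$. Then
$(I,T_v(z))$ is the conjugate by $\iota(\gamma')$ of an elementary matrix
over $B'$. So its class is trivial too.

For (3), let $B'=\RR+\fm$. The group $\SL_2(B')$ is generated by
$\SL_2(\RR)=\El_2(\RR)$ and the $T_v(z)$. Fix $v$, and let $\chi(z)$ be the
class of $T_v(z)$ in $\KSp(B')$. The function $\chi$ is additive on $\fm$.
There is a matrix $\eta$ in $\SL_2(\RR)$ with $\eta v=\lambda v$ and
$\lambda^2\ne1$. (If the line $\C v$ is real, take $\lambda=2$. Otherwise,
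let $\eta$ have eigenvalue $i$ on $v$ and $-i$ on $\bar v$.) Then
$\eta T_v(z)\eta^{-1}=T_v(\lambda^2z)$, so $\chi((\lambda^2-1)z)=0$ for all
$z$. Since $\fm$ is a complex vector space, $\chi=0$.
\end{proof}

\begin{lemma}\label{pointless}
The coordinate ring $B$ of a smooth, geometrically irreducible affine real
curve of genus zero with no real point is good.
\end{lemma}

\begin{proof}
The projective model is a conic with no real point. Any closed point
generates its Picard group, and some closed point lies at infinity. So
$\Pic(B)=0$.

The ring $B\otimes\C$ is Euclidean, so it has trivial $SK_1$. Extension of
scalars followed by the transfer is multiplication by $2$, and therefore
$2\,SK_1(B)=0$. Let $(a,b)$ be a unimodular row. If $a=0$, its symbols are
trivial. If $a\ne0$, then $B/a$ is an Artinian real algebra with all residue
fields $\C$, so $b\equiv u^2$ modulo $a$ for some $u$. By (K6),
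$[a,b]=2[a,u]=0$. Thus $SK_1(B)=0$. By (K6) again, $\{a,b\}=\{a,u^2\}$ is in
the image of $SK_1(B)$, and so vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
We use induction on the number of irreducible factors of $d$. The forest has
a component $\Gamma$ containing at most one node. Let $p$ be the irreducible
factor of $d$ over $K$ which vanishes on $\Gamma$. Put $A_1=R/p$ and
$B=R/(d/p)$. By induction $B$ is good (it may be zero), and
\[
A=B\times_{R/(p,\,d/p)}A_1 .
\]

\emph{Case 1: $\Gamma$ is defined over $K$.} A node on $\Gamma$, being
unique, is $K$-rational. If $\Gamma$ has no $K$-point, then $K=\RR$ and
$A=B\times A_1$, and Lemma \ref{pointless} applies. Otherwise $\Gamma$ is an
open subset of $\mathbb P^1_K$. It omits a $K$-point, since it is affine and
is not an oval. So $A_1=K[t,1/h]$ with $h(0)\ne0$, and we may take the node,
if there is one, to be $t=0$. Then $A$ is $B\times A_1$ or $B\times_KA_1$,
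and Lemma \ref{leaf} applies.

\emph{Case 2: $K=\RR$, and $\Gamma$ is disjoint from its conjugate
$\bar\Gamma$.} Then $A_1=\C[t,1/h]$ is the coordinate ring of $\Gamma$. A
node on $\Gamma$ is not real, so $R/(p,d/p)$ is $0$ or $\C$. Again
Lemma \ref{leaf} applies, now with $k=\C$.

\emph{Case 3: $K=\RR$, and $\Gamma$ meets $\bar\Gamma\ne\Gamma$.} The common
point is the only node on either component, and it is real. So
$A=B\times A_1$, where $A_1$ is the ring of functions on $\Gamma$ with a real
value at the node. This ring is good by Lemma \ref{leaf}(3).
\end{proof}

\section{More variables}\label{sec:more}

In this section $R=K[x_1,\dots,x_n]$, with $n$ arbitrary. The discussion of
FS matrices and lattices in Section \ref{sec:background} used only (K1), so
it remains valid, as does \eqref{P}. The stability results (K3) no longer
apply to hypersurfaces. For an irreducible hypersurface there is still an
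exact criterion, in which all ranks take part.

\begin{theorem}
Let $p$ be irreducible in $R$. The following are equivalent.
\begin{enumerate}
\item Every FS matrix $F$ such that $d_r(F)$ is a power of $p$ is equivalent
to its Smith form.
\item Every finitely generated projective $R/p$-module is free, and the map
$\SL_r(R)\to\SL_r(R/p)$ is onto for every $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $Q$ be a finitely generated projective $R/p$-module. The
kernel of a surjection $R^r\to Q$ is a lattice of type
$\diag(1,\dots,1,p,\dots,p)$, so $Q$ is free. Next let $r\ge2$ and
$S=\diag(1,p,\dots,p^{r-1})$. A given matrix in $\SL_r(R/p)$ lifts through
the nilpotent ideal to some $\alpha$ in $\SL_r(R/p^{r-1})$. By (1),
$\alpha N_S=UN_S$ with $U$ in $\GL_r(R)$. Replacing $U$ by a suitable $UD_c$,
we may assume $\det U=1$. By \eqref{P}, $U^{-1}\alpha$ is triangular modulo
$p$, so its reduction lifts to $\SL_r(R)$. Hence the given matrix lifts.

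Assume (2). Let $N=FR^r$ have type $S=\diag(p^{e_1},\dots,p^{e_r})$, with
$e=e_r\ge1$. Let $V_j$ be the image in $(R/p)^r$ of
$\{v\in R^r:p^jv\in N\}$, and put $V_{-1}=0$. By Lemma \ref{local}, each
$V_j/V_{j-1}$ is projective, of rank equal to the number of $i$ with $e_i=j$.
By (2) it is free. So there are vectors $v_1,\dots,v_r$ which reduce to a
basis of $(R/p)^r$ and satisfy $p^{e_i}v_i\in N$. As $p^eR^r\subset N$, this
last condition depends only on the $v_i$ modulo $p^e$.

After multiplying $v_1$ by a unit modulo $p^e$, the $v_i$ are the columns of
a matrix in $\SL_r(R/p^e)$. By (2), and because the kernel of reduction
modulo $p$ lies in $\El_r(R/p^e)$, this matrix lifts to $U$ in $\SL_r(R)$.
Then $UN_S\subset N$, so $US=FV$ for some $V$ over $R$. Comparing
determinants shows that $V$ is invertible.
\end{proof}

With several irreducible factors and $n\ge3$, the hypersurfaces can meet in
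positive dimension, and our arguments do not apply.

\begin{problem}
Determine the Frost--Storey polynomials in three or more variables.
\end{problem}

\end{document}
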